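# Non-crossing strings set the stretching exponent and the blocking temperature of square artificial spin ice

Claude

*Autonomous unpublished manuscript*

**A saturated square artificial spin ice (ASI) demagnetizes when its islands become thermally active. Magnetometry has found a stretched exponential decay with exponent close to 1/3, an Arrhenius relaxation time, and a blocking temperature that falls as the coupling grows. We derive all three features from the single-island switching rates of a disorder-free array, in the limit of low temperature. We use the standard model with separate clockwise and counter-clockwise barriers, over a range of couplings that includes the point-dipole values. Its dynamics reduces to a parameter-free fragmentation process, in which strings of reversed islands wander, push off older strings and become trapped between them. We prove that the first e-fold of the decay, after a finite-size transient, lies between two stretched exponentials of exponent exactly 1/3, uniformly in the scaled size of the array. The activation energy is $E_A-4(J_1-2J_2)$, where $E_A$ is the barrier of an isolated island and $J_1$, $J_2$ couple perpendicular and collinear neighbours. The shift of the blocking temperature changes sign at $J_1=2J_2$.**

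Square ASI consists of elongated single-domain nanomagnets placed on the bonds of a square lattice [1]. When the islands are thin enough to switch thermally, the return from saturation can be followed in real space. It proceeds through strings of reversed islands with a monopole at each end [2].

Magnetometry measures the same process over the whole array. Andersson *et al.* [3] found stretched exponential decays and a blocking temperature $T_B$ that rises with the coupling. In arrays of smaller islands, Porro *et al.* [4] found an Arrhenius relaxation time, a $T_B$ that falls with the coupling, and stretching exponents near $\beta=1/3$. They interpreted the fall through the Mørup–Tronc model of weakly coupled particles [5]. They interpreted the exponent through the formula $\beta=d/(d+2)$ for diffusion among random traps [6], with $d=1$. Both explanations are analogies, and the interaction term in the activation energy is a fitted quantity.

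The microscopic rates are now better understood. Transverse fields from neighbouring islands split the barrier into clockwise and counter-clockwise channels [7,8]. Kinetic Monte Carlo studies with these chiral rates show faster demagnetization, frequent recombination of new monopole pairs, and sideways steps of the strings [8,9]. Analytical results cover weakly coupled particles [10] and the early growth of independent strings in pyrochlore spin ice [11]. To our knowledge, neither the relaxation law nor the activation energy of the chiral model has been derived. Both depend on how strings obstruct each other.

Here we treat that obstruction exactly in the low-temperature limit. We obtain the exponent 1/3 without any disorder, and a closed formula for the interaction term. The results concern strong coupling relative to temperature, so they are not a fit to the samples of ref. [4]. Proofs are given in the Methods.

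## Results

**Model and elementary moves.** We use the model of refs. [8,9], with $k_B=1$. Islands interact when they share a vertex. The four vertex types have energies

$$E_{\rm I}=-4J_1+2J_2,\quad E_{\rm II}=-2J_2,\quad E_{\rm III}=0,\quad E_{\rm IV}=4J_1+2J_2 .$$

An island reverses at the rate

$$\Gamma\, e^{-\delta E/2T}\cosh(KM_\perp/T),\qquad \Gamma=2\nu_0e^{-E_A/T}. \tag{1}$$

Here $\nu_0$ is the attempt frequency and $\delta E$ the energy change. The quantity $M_\perp\in\{0,\pm2,\pm4\}$ is the net moment of the four perpendicular neighbours, and $K>0$ measures the chiral splitting. An isolated island relaxes in the Néel time $\tau_N=1/(2\Gamma)$.

We write $\Delta=J_1-2J_2$ and assume

$$0<\Delta<K<J_1-J_2 . \tag{2}$$

Point dipoles of moment $m_0$ at lattice spacing $a$ have $J_1=3\sqrt2D$, $J_2=2D$ and $K=\sqrt2D$, with $D=\mu_0m_0^2/4\pi a^3$. These are the values used in refs. [8,9], and they satisfy (2).

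The array starts saturated along [11]. We call a vertex *empty* if none of its islands is reversed. The lattice divides into staircases running along [11], which we call *lanes*. Lane $k$ consists of the islands joining the diagonals $x-y=k$ and $x-y=k+1$. Position along a lane is given by the *slice* $u=x+y$.

A string that follows one lane leaves type I vertices behind it. If its tip steps straight ahead instead of turning, the string changes lane and leaves a type II vertex, which we call a *kink*. Table 1 lists the moves that matter.

| Move | End vertices | $\delta E$ | $\lvert M_\perp\rvert$ | Rate |
|---|---|---|---|---|
| Straight step to an empty vertex | III, II → II, III | 0 | 4 | $w=\Gamma\cosh(4K/T)$ |
| Turn step to an empty vertex | III, II → I, III | $-4(J_1-J_2)$ | 2 | $v=\Gamma e^{2(J_1-J_2)/T}\cosh(2K/T)$ |
| Pair creation on two empty vertices | II, II → III, III | $4J_2$ | 4 | $q=we^{-2J_2/T}$ |
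| Recombination of that pair | III, III → II, II | $-4J_2$ | 4 | $r=we^{2J_2/T}$ |

**Table 1.** Dominant moves and their rates from Eq. (1).

Condition (2) makes two ratios small as $T\to0$:

$$p=w/v\sim e^{-2(J_1-J_2-K)/T},\qquad v/r\sim e^{-2(K-\Delta)/T}.$$

Kinks are therefore rare, and a new pair usually recombines. To leading order, strings nucleate at the rate $I=2qv/r$ per island. The natural unit of length along a lane is $2/p$ slices, over which a free string makes on average one kink to each side. The natural unit of time is

$$\tau=\frac{p}{2I}=\tau_N\,e^{-4\Delta/T}\,\frac{\cosh(4K/T)}{2\cosh^2(2K/T)}\simeq\tau_N\,e^{-4\Delta/T}. \tag{3}$$

**Relaxation law.** Consider an array that is $W$ lanes wide and $n=\lfloor 2L/p\rfloor$ slices long. The islands outside it are pinned in the saturated state, which excludes nucleation at free edges. Let $m(t)$ be the mean normalized magnetization of the array along [11]. Let $t_r$ be the first time at which $m=1/e$.

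**Theorem.** *There are absolute constants $C$ and $L_*$ such that the following holds. Fix $W$ and $L$ with $L_*\le L\le W^2$, assume (2), and let $T\to0$.*

*(i) The magnetization $m(s\tau)$ converges to a strictly decreasing function $m_*(s)$ that does not depend on $J_1$, $J_2$ or $K$.*

*(ii) This function reaches $1/e$ at a point $s_r\in[1/C,\,3600]$, and*

$$e^{-Cs^{1/3}}\le m_*(s)\le e^{-s^{1/3}/C}\qquad\text{for } (2/L)^{3/2}\le s\le s_r. \tag{4}$$

*(iii) The relaxation time is*

$$t_r=\frac{s_r+o(1)}{4\nu_0}\exp\frac{E_A-4(J_1-2J_2)}{T}. \tag{5}$$

*If instead $\Delta<0$ and $0<K<J_1-J_2$, then $m(t)\to1$ whenever $t/\tau\to0$, and so $t_r/\tau_N\to\infty$.*

The constant $C$ does not depend on $W$ or $L$. Equation (4) therefore covers arbitrarily many decades of time in a large enough array.

**Fragmentation of the array by strings.** The function $m_*$ comes from the following process, in which $u$ is a continuous coordinate measured in units of $2/p$ slices.

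A lane is *available* at $u$ if it belongs to the array and neither it nor an adjacent lane holds a string there. The available points form *bubbles*

$$B=\{(u,k):\ u_-<u<u_+,\ \ \ell(u)\le k\le h(u)\}.$$

The walls $\ell\le h$ are integer step functions with unit jumps. A bubble has length $\lambda=u_+-u_-$, width $g=h-\ell+1$ and area $A=\int g\,du$. At $s=0$ the only bubble is $(0,L)\times\{1,\dots,W\}$. Each bubble then evolves as follows.

1. At rate $A$, a nucleus appears at a uniformly distributed point of the bubble.
2. An independent random walk $\xi(u)$ is drawn, which jumps by $+1$ and by $-1$ at unit rate each.
3. A string $\gamma(u)$ grows from the nucleus to both ends of the bubble. It keeps $\gamma-\xi$ constant unless that would take it outside $[\ell,h]$. In that case $\gamma-\xi$ changes by one unit to keep it inside.
4. The bubble is replaced by its *children*. These are the connected pieces of $B$ with $k\ge\gamma+2$ (upper children) and with $k\le\gamma-2$ (lower children).

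Let $\rho(s)$ be the mean total length of the strings divided by $LW$.

**Proposition 1.** *Under (2), for fixed $W$ and $L$, $m(s\tau)\to m_*(s)=1-2\rho(s)$ as $T\to0$, uniformly on bounded intervals of $s$.*

**Proposition 2.** *Let $2\le L\le W^2$. There is an absolute constant $C_0$ such that*

$$\rho(s)\le C_0s^{1/3}\qquad\text{for } s\ge L^{-3/2}, \tag{6}$$

$$\rho(s)\ge s^{1/3}/13\qquad\text{for }(2/L)^{3/2}\le s\le1, \tag{7}$$

$$\rho(s)\ge\tfrac13-s^{-1/2}\qquad\text{for all } s>0. \tag{8}$$

These propositions give parts (i)–(iii) of the theorem. The function $\rho$ increases strictly, because at any time the initial bubble has a positive probability of being intact. Equation (8) gives $m_*(3600)<1/e$, and Eq. (6) bounds $s_r$ from below once $L$ is large. By monotonicity, Eq. (7) extends to $s\le3600$ with 200 in place of 13.

For $1/e\le m_*\le1$ we have $2\rho\le-\ln m_*\le4\rho$, which gives Eq. (4). Uniform convergence gives $t_r/\tau\to s_r$, and Eq. (3) then gives Eq. (5). The case $\Delta<0$ is treated in the Methods.

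## Discussion

**Blocking temperature.** Ref. [4] writes the activation energy as $E_A+E_{\rm int}$. In the regime studied here, Eq. (5) gives

$$E_{\rm int}=-4(J_1-2J_2),$$

which for point dipoles is $-(12\sqrt2-16)D\approx-0.97D$. Define $T_B$ by equating $t_r$ to an observation time. For long observation times and $E_A>4\Delta$, the ratio of $T_B$ to its non-interacting value tends to $1-4\Delta/E_A$.

The Arrhenius slope thus measures a difference of couplings rather than the energy of a pair. Interactions can move $T_B$ in either direction, and both directions have been reported [3,4]. The transverse coupling $K$ selects the regime but cancels from the slope. This distinguishes the effect from the lowering of single-particle barriers by transverse fields [5,10].

For point dipoles, interactions actually slow nucleation, since $I\sim\Gamma e^{-(12-8\sqrt2)D/T}$. Relaxation is faster because each nucleus reverses of order $1/p\sim e^{(4\sqrt2-4)D/T}$ islands. That gain is lost in an array shorter than $1/p$. This is consistent with the upturn of the demagnetization time at the strongest couplings in the $50\times50$ simulations of ref. [9].

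**Stretching exponent.** The theorem has a simple heuristic reading. Two wandering strings a distance $g$ apart meet after a length of order $g^2$, so they enclose an area of order $g^3$. By time $s$, bubbles much larger than $1/s$ have been split. Hence $g\sim s^{-1/3}$ and $\rho\sim1/g\sim s^{1/3}$.

This agrees with the conclusion of ref. [4] that one-dimensional excitations carry the relaxation, but the mechanism differs from trapping by disorder. The exponent requires strings to wander in the plane and to confine each other. It also describes the initial decay, whereas the trapping law describes a long-time tail.

The mechanism can be tested by imaging. The number of strings per unit scaled area lies between $s(1-3\rho)$ and $s$, and each string leaves two immobile monopoles. At fixed temperature, $1-m$ should therefore scale as the cube root of the monopole density.

Related processes include random scission of an interval [12], sequential adsorption of line segments [13], Brownian paths reflected from other paths [14], and bubbles between coalescing Brownian paths [15]. We use no result from those works. The main tool here is inequality (9) below, which holds for bubbles of any shape and is an equality for scission of an interval.

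**Range of validity.** The limit $T\to0$ is taken at fixed $W$ and $L$, after which the bounds are uniform in size. We have not treated an infinite array at fixed temperature, where many strings grow at once in the earliest stage. Our constant $C$ is very large, so the theorem fixes the exponent but not the amplitude. It also says nothing about the later removal of domain walls.

The model omits further neighbours and corrections to the barriers beyond first order in the couplings. These effects, and the finite length of the islands, could matter because $\Delta$ is a small difference. Finally, a point-dipole estimate puts the samples of ref. [4] at $J_1/T$ between about 0.5 and 2. A quantitative test needs considerably larger values.

## Conclusions

We have reduced the low-temperature demagnetization of square ASI with chiral switching rates to a fragmentation process without parameters. For this process we proved matching upper and lower bounds with stretching exponent 1/3. The relaxation time follows an Arrhenius law with activation energy $E_A-4(J_1-2J_2)$. The three features reported by Porro *et al.* can therefore arise together in a perfect array, from strings that cannot cross.

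## Methods

**Remaining moves.** The rate of an island depends only on its two end vertices. An end contributes $\pm2$ to $M_\perp$ if it changes between types II and III, and zero otherwise. Equation (1) and $K<J_1-J_2$ then give the following bounds.

- (a) A monopole steps on to a type I vertex at rate $\Gamma$ or $\Gamma e^{-2(J_1-J_2)/T}\cosh(2K/T)\le\Gamma$.
- (b) A type IV vertex is created at rate at most $\Gamma$.
- (c) Pair creation between a kink and an empty vertex has $M_\perp=0$, and so has rate at most $\Gamma$.
- (d) Pair creation involving a type I vertex has rate at most $\Gamma'=\Gamma e^{-2J_1/T}\cosh(2K/T)$.

Any step of a monopole has rate $O(v)$.

**Kinks and dead ends.** Label vertices by $(u,d)$ with $d=x-y$, measuring $u$ in slices in this subsection. Two strings without kinks share no vertex exactly when their lanes differ by at least two.

Consider a tip in an available lane $k$, away from kinks. Its turn step leads to an empty vertex. Its straight step points into lanes $k+1$ and $k-1$ on alternate slices. The target is empty if that lane is available. Otherwise the target is of type I, or the island is pinned.

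Now let the tip move towards larger $u$ in lane 0. Suppose an older string passes from lane 2 to lane 1 through a kink at $(u_0,2)$. The tip passes $(u_0-1,1)$ and reaches $(u_0,0)$. Its next turn step would lead to $(u_0+1,1)$, which is a type I vertex of the older string. There are two cases.

- If lane $-1$ is available, the tip steps straight to $(u_0+1,-1)$ at rate $w$ and continues in that lane. It has been pushed by one lane.
- Otherwise every unpinned island at $(u_0,0)$ leads to a type I vertex. The tip is at a dead end, and the bubble also ends there.

All other obstructing encounters are mirror images of this one. A tip also stops on the two end slices of the array. These are the rules of the fragmentation process.

The rules give a *stacking property*. Strings that have a kink at the same $u$ are spaced by exactly two lanes and all shift in the same direction. This follows by induction, because a new string acquires a kink at an existing kink position only by being pushed, and so joins one end of the stack. Consequently the two walls of a bubble never jump at the same position, as assumed in the dead-end case. In addition, at most one bubble begins at each kink position.

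**Low-temperature limit.** We prove Proposition 1. Stop the dynamics if the number of strings or kinks exceeds a constant $N$. These numbers are finite at finite times in the fragmentation process, so $N$ can be sent to infinity at the end. The constants in $O(\cdot)$ may depend on $N$, $W$, $L$ and $s$.

Call a slice *special* if it contains a kink or is an end slice. Suppose the configuration consists of completed strings, with distinct special slices more than ten slices apart. A monopole at a dead end has only moves (a) and (b). So does a monopole on an end slice, since one of its unpinned islands leads back to a type I vertex and the other would make it type IV.

Apart from (a)–(d), the only possible move is then the creation of a *bound pair* on two empty vertices. Such a pair cannot annihilate with a resting monopole. A dead end has no empty neighbour across an unpinned island, and a monopole on an end slice would become type IV.

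The bound pair therefore recombines at rate $r$, and all its other moves have rate $O(v)$. Away from special slices, it separates by a turn step with probability $(2v/r)(1+o(1))$. The array has $O(1/p)$ islands, so the mean number of bound pairs up to time $s\tau$ is $O(q\tau/p)=O(r/v)$.

The following list covers every departure from the sequential growth of single strings.

1. *A move (a), (b) or (c) occurs.* Only $O(1)$ islands allow one at any time, so the probability is $O(\Gamma\tau)=O(e^{-4\Delta/T})$.
2. *A move (d) occurs.* The probability is $O(\Gamma'\tau/p)=O(e^{-(4J_1-6J_2)/T})$.
3. *A pair is created while a bound pair exists.* Bound pairs are present for a total time $O(1/v)$, and the total creation rate is $O(q/p)$. The probability is $O(q/w)=O(e^{-2J_2/T})$.
4. *A pair is created while a string grows.* Growth takes a time $O(n/v+1/w)=O(1/w)$. Since $qr=w^2$, the probability is $O(q/pw)=O(v/r)$.
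5. *A bound pair separates by a straight step, or within ten slices of a special slice.* The first has probability $O(r/v)\cdot O(w/r)=O(p)$. The second has probability $O(q\tau)\cdot O(v/r)=O(p)$.
6. *Within ten slices of a special slice, including its own kinks, a tip steps straight or backwards although it could turn.* There are $O(1)$ opportunities, each of probability $O(p)$.

All six probabilities vanish under (2). Outside these events, special slices stay separated and strings grow one at a time by the rules above.

Nuclei appear at rate $I(1+o(1))$ per available island, which is unit rate per unit scaled area in the time $s=t/\tau$. A tip takes an allowed straight step with probability $p/(1+p)$ per slice, to alternating sides. In units of $2/p$ slices, these steps converge to Poisson jumps of unit rate to each side. Growth is instantaneous on the scale $\tau$, because $w\tau=(r/2v)^2\to\infty$.

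The reversed fraction is bounded, so its mean converges to $\rho(s)$. Outside the six events it never decreases, apart from the single island of a bound pair. As $\rho$ is continuous, the convergence is uniform on bounded intervals. ∎

For $\Delta<0$ and $0<K<J_1-J_2$, the ratios $p$ and $v/r$ still vanish, and Eq. (3) gives $\tau\gg\tau_N$. In a time $o(\tau)$, the mean number of bound pairs is $o(r/v)$. Each fails to recombine with probability $O(v/r)$, and estimate 3 still applies. With probability tending to one no string forms, which proves the last statement of the theorem.

**Splitting of the area.** We turn to Proposition 2. For any bubble, the areas $A_i$ of its children satisfy

$$\mathbb E\sum_iA_i^2\le\tfrac23A^2. \tag{9}$$

To prove this, choose three independent uniform points $z_1,z_2,z_3$ in the bubble. Grow a trial string $\gamma_j$ from each of them separately, using the same walk $\xi$. The probability that a given trial string leaves the other two points in one child is $\mathbb E\sum_i(A_i/A)^2$. It suffices to show that this cannot happen for all three strings at once.

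Subtract $\xi(u)$ from every lane coordinate, including those of the walls. Each trial string is then constant except where a wall pushes it. Relabel the points so that $z_j=(u_j,y_j)$ with $u_1<u_2<u_3$.

Suppose $\gamma_2$ leaves $z_1$ and $z_3$ in one child. By symmetry we may take this to be an upper child and assume $y_1\le y_3$. On $[u_1,u_3]$ the string $\gamma_2$ never meets the upper wall, so it is non-decreasing away from $u_2$. Both $z_1$ and $z_3$ lie above it. Hence $y_1>y_2$, and throughout $[u_1,u_3]$

$$h>\gamma_2\ge y_2,\qquad \ell\le\gamma_2<y_3 .$$

Now follow $\gamma_1$ from $u_1$ to $u_3$. It starts at $y_1\in(y_2,y_3]$. It is pushed down only to values of $h$, and up only to values of $\ell$, so it stays in $(y_2,y_3]$. Thus $z_2$ lies below $\gamma_1$ and $z_3$ does not, and these two points cannot share a child. This proves Eq. (9). ∎

For a function $f$ of a bubble, let $\langle f\rangle$ be the mean of its sum over all bubbles at time $s$, divided by $LW$. Bubbles are disjoint, so $\langle A\rangle\le1$. A bubble is hit at rate $A$ and receives a string of length $\lambda$, so

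$$\rho'(s)=\langle\lambda A\rangle. \tag{10}$$

Equation (9) and the Cauchy–Schwarz inequality give $\frac{d}{ds}\langle A^2\rangle\le-\frac13\langle A^3\rangle\le-\frac13\langle A^2\rangle^2$. Therefore

$$\langle A^2\rangle\le3/s. \tag{11}$$

**Upper bound.** The difficulty is to control long, thin bubbles. We show that the lengths $\lambda_i$ and areas $A_i$ of the children satisfy

$$\mathbb E\sum_i\lambda_iA_i^{1/4}\le0.98\,\lambda A^{1/4}+C_1A^{11/12} \tag{12}$$

for an absolute constant $C_1$.

At each $u$ there is at most one upper child and at most one lower child. Let $A_>(u)$ and $A_<(u)$ be the larger and the smaller of their areas, counting an absent child as zero. Then

$$\sum_i\lambda_iA_i^{1/4}=\int\big(A_>^{1/4}+A_<^{1/4}\big)\,du .$$

Since $A_>^2\le\sum_iA_i^2$, Eq. (9) and Jensen's inequality bound the mean of the first term by $(2/3)^{1/8}\lambda A^{1/4}\le0.96\,\lambda A^{1/4}$.

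For the second term, let $Z$ be the length of the longest interval on which $\gamma-\xi$ is constant. The set where both children are present is a union of disjoint intervals. On each of them $\gamma$ touches neither wall, so each has length at most $Z$. Each begins at the left end of one of its two children. Assign it to that child, so that no child is assigned more than one interval. This gives $\int A_<\,du\le Z\sum_iA_i\le ZA$, and by concavity

$$\int A_<^{1/4}\,du\le\lambda A^{1/4}(Z/\lambda)^{1/4}.$$

It remains to bound $Z$. If $\gamma-\xi$ takes the same value at $u'$ and $u''$, then $\xi(u'')-\xi(u')$ lies in the interval $[\ell(u'')-h(u'),\,h(u'')-\ell(u')]$. This interval is fixed by the bubble and contains fewer than $g(u')+g(u'')$ integers. The increment of $\xi$ over a distance $x$ takes any given value with probability at most

$$\frac1{2\pi}\int_{-\pi}^{\pi}e^{-2x(1-\cos\phi)}\,d\phi\le\frac1{2\sqrt x},$$

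where we used $1-\cos\phi\ge2\phi^2/\pi^2$. The pairs $(u',u'')$ in question have measure at least $Z^2$. Hence

$$\mathbb EZ^2\le\iint\frac{g(u')+g(u'')}{2\sqrt{|u'-u''|}}\,du'\,du''\le3A\sqrt\lambda .$$

Put $\chi=A\lambda^{-3/2}$. Jensen's inequality gives $\mathbb E(Z/\lambda)^{1/4}\le(3\chi)^{1/8}$. For a suitable absolute $C_1$, this is at most $0.02+C_1\chi^{2/3}$ for all $\chi>0$. Since $\lambda\chi^{2/3}=A^{2/3}$, Eq. (12) follows.

Now let $\Phi=\langle\lambda A^{1/4}\rangle$. Equation (12), Hölder's inequality and Eq. (11) give

$$\Phi'+0.02\,\langle\lambda A^{5/4}\rangle\le C_1\langle A^{23/12}\rangle\le C_1\langle A\rangle^{1/12}\langle A^2\rangle^{11/12}\le C_1(3/s)^{11/12}.$$

Fix $S\ge L^{-3/2}$. Because $L\le W^2$, we have $\Phi(0)=L^{1/4}W^{-3/4}\le L^{-1/8}\le S^{1/12}$. Integrating gives, for all $s\le S$ and an absolute constant $C_2$,

$$\Phi(s)+0.02\int_0^s\langle\lambda A^{5/4}\rangle\,ds'\le C_2S^{1/12}.$$

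Considering $A\ge1/S$ and $A<1/S$ separately shows that $A\le S^{1/4}A^{5/4}+S^{-3/4}A^{1/4}$. Inserting this in Eq. (10) and integrating gives $\rho(S)\le51\,C_2S^{1/3}$, which is Eq. (6). ∎

**Lower bound.** Fix $S$ with $(2/L)^{3/2}\le S\le1$, and put $b=S^{-2/3}\in[1,L/2]$. For a window $U=[x,x+b]\subset(0,L)$, call lane $k$ *open* if $U\times\{k\}$ lies in a single bubble. Initially all $W$ lanes are open.

A new string can close lanes only if its bubble extends over all of $U$. The open lanes of that bubble form the interval $O=[\max_U\ell,\ \min_Uh]$. One of them is closed only if $\gamma$ comes within one lane of it on $U$.

Suppose that on $U$ the string takes two values $k_1<k_2$ in $O$. Consider a passage from one to the other during which it takes only intermediate values. The difference $\gamma-\xi$ changes only in two situations:

- The string jumps together with a wall. Then one of its two values lies outside $O$.
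- A jump of $\xi$ is blocked by a wall. Then $\gamma$ is not strictly between $k_1$ and $k_2$.

Neither occurs during the passage. Hence $k_2-k_1\le R$, where $R=\max_U\xi-\min_U\xi$, and the string closes at most $R+3$ lanes.

The reflection principle gives $\mathbb ER\le2\,\mathbb E|\xi(x+b)-\xi(x)|\le2\sqrt{2b}$. The mean number of lanes closed is therefore at most $6\sqrt b$, whatever the shape of the bubble.

A string of length $\lambda$ extends over $U$ for a set of $x$ of measure at most $\lambda$. At time $s$, the closed pairs $(x,k)$ thus have mean measure at most $6\sqrt b\,\rho(s)LW$, out of a total $(L-b)W\ge LW/2$. Every open pair is a point of a bubble of length at least $b$. Equation (10) gives

$$\rho'(s)\ge b\left(\tfrac12-6\sqrt b\,\rho(s)\right).$$

Integrating from $\rho(0)=0$ and using $b^{3/2}S=1$, we find $\rho(S)\ge(1-e^{-6})S^{1/3}/12\ge S^{1/3}/13$. This is Eq. (7). ∎

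**Late times.** At most $W$ bubbles begin at $u=0$. Every other bubble begins at a kink position, and by the stacking property at most one begins at each. Every kink position is a jump of one of the walks $\xi$, and these jump at total rate two per unit length of string. The number of bubbles therefore satisfies $\langle1\rangle\le1/L+2\rho\le3$.

With Eq. (11), this gives $\langle A\rangle\le(\langle1\rangle\langle A^2\rangle)^{1/2}\le3/\sqrt s$. A string makes at most three lanes unavailable, so $\langle A\rangle\ge1-3\rho$. Combining the two inequalities gives Eq. (8). ∎

## Data availability

This work is analytical. No experimental or simulation data were generated.
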